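\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ARG}{\textsc{Arg}}
\newcommand{\REL}{\textsc{Arg-Rel}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Con}{Con}

\title{A Treewidth Dichotomy for Logic-Based Argumentation\\ over All Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In logic-based argumentation a claim is backed by a minimal consistent subset of a knowledge base from which it follows. Deciding whether such a support exists, and whether a given formula belongs to one, are problems at the second level of the polynomial hierarchy. Their general algorithms are double-exponential in the treewidth of the input. We determine, for all constraint languages over all finite domains, when the second exponential can be removed. Let $N$ be the input length, and let $k$ bound the treewidth and the number of constraints in the claim. Each of the two problems is either solvable in time $2^{k^{O(1)}}N^{O(1)}$, or $\NP$-hard already for logarithmic treewidth and a claim of one constraint. The border is an explicit condition on polymorphisms. For claims of unbounded length we classify all Boolean languages. There the border moves, and Horn formul{\ae} fall on the hard side.
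\end{abstract}

\section{Introduction}

In the deductive model of argumentation \cite{BH01}, an argument consists of a claim $\alpha$ and a support $\Phi$, which is a minimal consistent part of a knowledge base $\Delta$ entailing $\alpha$. Finding a support means searching for a subset and proving an entailment, and the existence problem is $\Sigma_2^p$-complete for propositional logic \cite{PWA03}.

Two ways of lowering this complexity have been explored. The first restricts the \emph{language}. Creignou, Egly and Schmidt \cite{CES14} classified the existence, verification and relevance problems for all Boolean constraint languages. Their result leaves few tractable cases: existence is $\NP$-hard as soon as the language can express an inconsistency. The second way restricts the \emph{structure} of the knowledge base. Bounded treewidth makes the problems polynomial, but the dependence on the treewidth is double-exponential \cite{FHMM21}. So even logarithmic treewidth does not help.

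We determine what the two restrictions achieve together. We consider the following problems, where $\Delta$ is written in a constraint language $\Gamma$ and $\alpha$ in a constraint language $\Lambda$, over any finite domain.
\begin{itemize}
\item $\ARG$: does $\Delta$ contain a support for $\alpha$?
\item $\REL$: does a given formula $\psi\in\Delta$ belong to such a support?
\end{itemize}

Our main result, Theorem~\ref{thm:main}, is a dichotomy governed by a condition on the polymorphisms of $\Gamma$ that we call \emph{tameness}. Let $k$ bound the treewidth and the number of constraints in the claim. For tame languages both problems are solvable in time $2^{k^{O(1)}}N^{O(1)}$. For all other languages they are $\NP$-hard at logarithmic treewidth, with the one exception that $\ARG$ is easy when no inconsistency can be expressed. Every language with an idempotent weak near-unanimity polymorphism is tame. These are the languages that, with all constants added, lie on the tractable side of the Bulatov--Zhuk theorem \cite{Bul17,Zhuk20}. Some languages with an $\NP$-hard satisfiability problem are tame as well. For Boolean $\Gamma=\Lambda$, tame means Schaefer.

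The difficulty lies in the algorithm. Different subsets of the knowledge base impose different relations on a bag of a tree decomposition. Already for Horn formul{\ae} there are double-exponentially many such relations, so we cannot store them all. We show that a single-exponential family of sets suffices to \emph{separate} any two disjoint relations that may arise. The proof combines absorption theory with a structure theorem of Zhuk. Separation yields a low-rank factorization, with which the tables of the dynamic program can be compressed. The resulting counting algorithm (Theorem~\ref{thm:count}) applies to other second-level problems too.

The bound on the claim cannot be dropped. In Theorem~\ref{thm:long} we classify all Boolean languages with treewidth as the only parameter, and the new border cuts through Schaefer's classes.

Section~\ref{sec:prelim} collects background and related work, and Section~\ref{sec:problems} defines the problems and tameness. Section~\ref{sec:tools} develops the algebraic tools and the counting algorithm. The classifications for short and for long claims are proved in Sections~\ref{sec:short} and~\ref{sec:long}. Section~\ref{sec:concl} lists what remains open.

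\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity theory and treewidth}

Throughout, $N$ is the input length. Languages are fixed, and hidden constants may depend on them. We call a running time \emph{single-exponential in $k$} if it is $2^{k^{O(1)}}N^{O(1)}$. We assume familiarity with nice tree decompositions \cite{CFK15}. For a graph of treewidth $w$, one of width $O(w)$ can be found in time $2^{O(w)}N^{O(1)}$.

We say that a problem is \emph{$\NP$-hard at logarithmic treewidth} if CNF-SAT reduces to it in polynomial time by a reduction whose outputs have treewidth $O(\log N)$. Such a problem has no algorithm with running time $2^{2^{o(w)}}N^{O(1)}$ unless CNF-SAT is solvable in time $2^{N^{o(1)}}$. We do not use the Exponential Time Hypothesis, whose refutation was recently announced (see \cite{MIT26}). In one remark we use the Satisfiability Hypothesis \cite{SH90}, which says that CNF-SAT has no $O(2^{N^{1-\varepsilon}})$ algorithm for any $\varepsilon>0$.

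\subsection{Constraint languages and polymorphisms}

A \emph{constraint language} $\Gamma$ is a finite set of nonempty relations over a finite domain $D$. A \emph{constraint} applies a relation to a tuple of variables, and a \emph{$\Gamma$-formula} is a conjunction of constraints over $\Gamma$. A relation is \emph{pp-definable} if it is definable by such a conjunction with equalities and existential quantifiers. A \emph{polymorphism} of a language or structure is an operation that preserves all its relations when applied coordinatewise.

An operation $\omega$ of arity at least three is a \emph{weak near-unanimity operation} (WNU) if
\[\omega(y,x,\dots,x)=\omega(x,y,x,\dots,x)=\dots=\omega(x,\dots,x,y).\]
It is \emph{idempotent} if $\omega(x,\dots,x)=x$. An idempotent WNU is \emph{special} if
\[\omega(x,\dots,x,\omega(x,\dots,x,y))=\omega(x,\dots,x,y).\]
Every finite structure retracts onto its \emph{core}, in which all endomorphisms are automorphisms. A structure and its core have the same satisfiable formul{\ae}. We use the following standard alternative \cite{BJ01,BJK05,MM08}.

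\begin{lemma}\label{lem:core}
Let $\mathbb B$ be a finite structure with core $\mathbb C$.
\begin{enumerate}
\item If $\mathbb B$ has a WNU polymorphism, then $\mathbb C$ has a special WNU polymorphism.
\item Otherwise there are a subset $C'$ of the domain of $\mathbb C$ and a surjection $g\colon C'\to\{0,1\}$ such that the preimage under $g$ of every Boolean relation is pp-definable in $\mathbb C$ with constants.
\end{enumerate}
\end{lemma}

A Boolean language is \emph{Schaefer} if it is Horn, dual Horn, bijunctive or affine. It then has an idempotent WNU polymorphism. Otherwise each of its polymorphisms depends on at most one argument \cite{Post41,Sch78}.

\subsection{Related complexity classifications}

For Boolean $\Gamma=\Lambda$ it is shown in \cite{CES14} that $\ARG$ is polynomial when $\Gamma$ is Schaefer and has a constant polymorphism, and that $\REL$ is polynomial when $\Gamma$ is positive or negative. All other cases are $\NP$-hard or co$\NP$-hard. Mahmood, Meier and Schmidt \cite{MMS21} refine this classification by parameters that measure the size of the claim, the support and the knowledge base.

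Double-exponential lower bounds in the treewidth are known for choosability \cite{MM16}, for $\exists\forall$-SAT \cite{LM17}, for abduction and related tasks \cite{LMM18}, and for logic-based argumentation \cite{FHMM21}. These results do not classify constraint languages. Our reductions borrow from them the idea of addressing a clause by logarithmically many variables. The compression of tables by linear algebra is the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN15}. We know of no earlier classification of the dependence on treewidth for our problems, even over the Boolean domain.

\section{Argumentation problems}\label{sec:problems}

\begin{definition}[\cite{BH01}]
A \emph{support} for $\alpha$ in $\Delta$ is a consistent set $\Phi\subseteq\Delta$ such that $\Phi\models\alpha$ and no proper subset of $\Phi$ entails $\alpha$.
\end{definition}

Let $\Gamma$ and $\Lambda$ be constraint languages over the same domain $D$. In both problems below, $\Delta$ is a set of $\Gamma$-formul{\ae} and $\alpha$ is a $\Lambda$-formula.
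\begin{description}
\item[$\ARG(\Gamma,\Lambda)$.] Given $(\Delta,\alpha)$, decide whether $\alpha$ has a support in $\Delta$.
\item[$\REL(\Gamma,\Lambda)$.] Given $(\Delta,\alpha)$ and $\psi\in\Delta$, decide whether some support for $\alpha$ in $\Delta$ contains $\psi$.
\end{description}
The problems of \cite{CES14} are the Boolean cases with $\Lambda=\Gamma$. Minimality plays no role in $\ARG$. In $\REL$ it amounts to asking for a consistent $\Phi\ni\psi$ with $\Phi\models\alpha$ and $\Phi\setminus\{\psi\}\not\models\alpha$. We use these reformulations without further mention.

The \emph{graph} of an instance has one vertex for each variable, one for each formula of $\Delta$, and one for $\alpha$. A formula is adjacent to its variables, and two variables are adjacent if they occur in a common constraint. We write $w$ for the treewidth of this graph and $|\alpha|$ for the number of constraints in $\alpha$. The formul{\ae} of $\Delta$ may be arbitrarily long.

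Verifying that a given set is a support takes polynomially many satisfiability tests of treewidth at most $w$. It is therefore possible in time $2^{O(w)}N^{O(1)}$ for every language, and needs no classification.

\begin{definition}\label{def:tame}
The pair $(\Gamma,\Lambda)$ is \emph{tame} if for every $R\in\Lambda$, every tuple $a\in R$ and every tuple $t\notin R$ of the same length, $\Gamma$ has a polymorphism $F(x,y_1,\dots,y_m)$ such that
\begin{enumerate}
\item $F(c,y_1,\dots,y_m)$ is a WNU for every fixed $c\in D$, and
\item $F(a,t,\dots,t)\notin R$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:tame}
If $\Gamma$ has an idempotent WNU polymorphism $\omega$, then $(\Gamma,\Lambda)$ is tame for every $\Lambda$: take $F=\omega(y_1,\dots,y_m)$.

For Boolean $\Gamma$, the pair $(\Gamma,\Gamma)$ is tame if and only if $\Gamma$ is Schaefer. Indeed, if $\Gamma$ is not Schaefer, a polymorphism satisfying condition~1 depends on $x$ only. Then $F(a,t,\dots,t)=F(a,a,\dots,a)\in R$.
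\end{remark}

\begin{remark}
Tameness does not require tractable satisfiability. Let $D=\{0,1\}\times\Z_3$, with coordinate maps $h$ and $e$. Let $R$ consist of the triples in which exactly one $h$-value is $1$ and the $e$-values sum to $1$. Satisfiability over $\{R\}$ encodes 1-in-3-SAT. The two operations
\[\Bigl(h(x),\ \sum_{j=1}^4 e(y_j)\Bigr)\qquad\text{and}\qquad\Bigl(h(x),\ \sum_{j=1}^4 h(y_j)\bmod 3\Bigr)\]
are polymorphisms. The first satisfies Definition~\ref{def:tame} when the $e$-values of $t$ do not sum to $1$, and the second does for all other $t\notin R$. So $(\{R\},\{R\})$ is tame.
\end{remark}

\section{Methods and technical tools}\label{sec:tools}

In Sections~\ref{sub:abs}--\ref{sub:sep} we fix a finite algebra $(A;\omega)$, where $\omega$ is a special WNU of arity $m$. For a prime $p$ dividing $m-1$, we regard $\Z_p$ as an algebra with $\omega=x_1+\dots+x_m$. All algebras below arise from these by finite products, subalgebras and quotients.

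We write $R\le C$ if $R$ is a possibly empty subuniverse of $C$, and $\Sg(P)$ for the subuniverse generated by $P$. A relation is \emph{subdirect} if it projects onto every factor. A \emph{box} is a product $\bD=\prod_{x\in V}D_x$ of subuniverses of $A$, and $n\ge2$ is always an upper bound on $|V|$. By idempotence, singletons and congruence classes are subuniverses. If $U$ is a product of algebras $\Z_p$ and $\tilde R\le C\times U$, the \emph{zero section} of $\tilde R$ is $\{b:(b,0)\in\tilde R\}$.

\subsection{Absorption and a lemma on boxes}\label{sub:abs}

A nonempty $B\le C$ \emph{absorbs} $C$ if some term operation takes a value in $B$ whenever at most one of its arguments lies outside $B$. Absorption is transitive. It passes to images and preimages under surjective homomorphisms, and to nonempty intersections with subalgebras. An algebra is \emph{absorption-free} if no proper subuniverse absorbs it. Quotients and finite products of absorption-free algebras are absorption-free. For these facts and the next one, see Barto and Kozik \cite{BK12,BK17}.

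\medskip\noindent\textbf{Absorption Theorem.} \emph{Let $C$ and $E$ be absorption-free and let $K\le C\times E$ be subdirect. If $K$ is connected as a bipartite graph, then $K=C\times E$.}\medskip

For any subdirect $K\le C\times E$, the connected components induce a congruence on $E$. Hence:
\begin{itemize}
\item[$(*)$] If $C$ and $E$ are absorption-free and $E$ is simple, then a subdirect $K\le C\times E$ is either full or the graph of a homomorphism $C\to E$.
\end{itemize}

An algebra $E$ is \emph{abelian} if the diagonal is a class of a congruence of $E^2$. In our setting abelian algebras are affine, that is, polynomially equivalent to modules \cite{HM88,BKS15}. They are closed under finite products, subalgebras and quotients, and they are absorption-free. Each has a Mal'tsev term, and all classes of any one of its congruences have the same size.

The next lemma is a form of the rectangularity theorem of Barto and Kozik (see \cite{BD16}). We include a proof.

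\begin{lemma}\label{lem:indep}
Let $M$ be abelian, and let $E_1,\dots,E_r$ be simple, non-abelian and absorption-free. Every subdirect $H\le M\times E_1\times\dots\times E_r$ is the product of $M$ and the projection of $H$ to $E_1\times\dots\times E_r$.
\end{lemma}

\begin{proof}
Let $E$ be one of the $E_i$, and let $C_1,C_2$ be absorption-free. We first show that a surjective homomorphism $f\colon C_1\times C_2\to E$ depends on one argument only. Suppose not. By $(*)$, applied to $\{(a,f(a,b))\}$ and to $\{(b,f(a,b))\}$, all maps $f(a,\cdot)$ and $f(\cdot,b)$ are onto. Put
\[K_{bb'}=\{(f(a,b),f(a,b')):a\in C_1\},\]
and let $K\le C_2^2\times E^2$ be the subdirect relation with these fibres. Each $K_{bb}$ is the diagonal, so $K$ is not full. By the Absorption Theorem $K$ is not connected, so no fibre is full. By $(*)$ every fibre is the graph of a map. Thus all maps $f(\cdot,b)$ have the same kernel, and symmetrically so do all maps $f(a,\cdot)$. The latter means that a fibre which meets the diagonal equals the diagonal. So the diagonal is a class of the congruence that $K$ induces on $E^2$, and $E$ is abelian, a contradiction. By induction, the same conclusion holds for any number of factors.

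Now choose a maximal $J$ such that $H$ projects onto $M\times\prod_{j\in J}E_j$. By $(*)$, every other coordinate of $H$ is a homomorphic function of this product. So it depends on a single factor. This factor is not $M$, whose quotients are abelian. The lemma follows.
\end{proof}

The following lemma moves a point into a smaller box while keeping track of one affine coordinate. The boxes $C_i$ in its proof are modelled on the compact representations of Bulatov and Dalmau \cite{BD06}.

\begin{lemma}\label{lem:box}
Let $T\le\bD$ be nonempty and subdirect. There are a set $P\subseteq T$, a box $B\subseteq\bD$, and boxes $C_1,\dots,C_r\subseteq\bD$ disjoint from $T$, with the following properties.
\begin{enumerate}
\item $|P|$ and $r$ are $O(n)$, and $|B_x|<|D_x|$ whenever $|D_x|>1$.
\item Every $G\le\bD\times\Z_p$ that contains $P\times\{1\}$ and some point $(t,0)$ meets $B\times\{0\}$ or one of the sets $C_i\times\Z_p$.
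\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be a minimal box that meets $T$ and in which every $B'_x$ absorbs $D_x$. Then $T'=T\cap B'$ absorbs $T$, so $\pr_xT'$ absorbs $D_x$. Minimality gives $\pr_xT'=B'_x$. Let $W$ be the set of $x$ with $B'_x=D_x$ and $|D_x|>1$. For $x\in W$ the algebra $D_x$ is absorption-free, since otherwise $B'_x$ could be shrunk. Choose a maximal proper congruence $\theta_x$ of $D_x$, and put $E_x=D_x/\theta_x$.

Fix $o\in T'$. Let $B_x$ be the $\theta_x$-class of $o_x$ for $x\in W$, and let $B_x=B'_x$ otherwise. Let $x_1,\dots,x_q$ be the variables of $W$ for which $E_x$ is abelian, and let $\pi\colon\bD\to\prod_iE_{x_i}$ be the natural map. For $i\le q$ and $e\in E_{x_i}$, consider the box
\[C(i,e)=\{b\in\bD:\ \pi(b)_j=\pi(o)_j\text{ for all }j<i,\ \ \pi(b)_i=e\}.\]
Let $C_1,\dots,C_r$ be those of these boxes that miss $T$. The set $P$ consists of $o$, a point of $T$ in each remaining box $C(i,e)$, and, for all $x\in W$ and $c\in D_x$, a point of $T'$ with value $c$ at $x$. Property~1 holds.

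Let $G$ be as in property~2, and assume that it meets no $C_i\times\Z_p$. Put $K=\pi(\Sg(P))$ and $K'=\pi(\pr_{\bD}G)$, so that $K\subseteq K'$. Consider the successive projections of $K$ to its first $i$ coordinates. Since congruence classes of an abelian algebra have equal size, $|K|$ is the product over $i$ of the number of $e$ such that $\Sg(P)$ meets $C(i,e)$. The analogous formula holds for $K'$, and it has the same factors. Hence $K=K'$.

The image $M$ of $G$ in $\prod_iE_{x_i}\times\Z_p$ therefore contains $(\pi(t),0)$, $(\pi(t),1)$ and $(\pi(o),1)$. A Mal'tsev term of this product gives $(\pi(o),0)\in M$.

The subuniverse $G'=G\cap(B'\times\Z_p)$ contains $(o,1)$, so it absorbs $G$. As $M$ is absorption-free, $G'$ also maps onto $M$. By the choice of $P$ it maps onto every $E_x$ with $x\in W$. Apply Lemma~\ref{lem:indep} to the image of $G'$ in the product of $M$ and the non-abelian $E_x$. It gives a point of $G'$ that maps to $(\pi(o),0)$ in $M$ and agrees with $o$ in every non-abelian $E_x$. This point lies in $B\times\{0\}$.
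\end{proof}

\subsection{Consistent instances without solutions}

We recall some notions of Zhuk \cite{Zhuk20,Zhuk24}. In an \emph{instance}, every variable $x$ has a nonempty domain $D_x\le A$. Every constraint is a subuniverse of the product of the domains of some distinct variables, which form its \emph{scope}. A \emph{path} is a sequence $x_0,\rho_1,x_1,\dots,\rho_l,x_l$ in which $x_{i-1}$ and $x_i$ lie in the scope of the constraint $\rho_i$. It \emph{connects} $a_0$ to $a_l$ if there are intermediate values with $(a_{i-1},a_i)\in\pr_{x_{i-1},x_i}\rho_i$ for all $i$. An instance is
\begin{itemize}
\item \emph{cycle-consistent} if all constraints are subdirect and every closed path connects every value to itself;
\item \emph{linked} if any two values of any one variable are connected by a closed path;
\item \emph{fragmented} if its variables split into two nonempty parts such that each scope lies in one part;
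\item \emph{irreducible} if every instance made of projections of its constraints is fragmented, is linked, or has a subdirect solution set.
\end{itemize}

We say that $\rho'$ is a \emph{consequence} of $\rho$ if the scope of $\rho'$ is contained in that of $\rho$ and $\rho$ implies $\rho'$. An instance is \emph{crucial} if it has no solution, no constraint has a dummy variable, and replacing any one constraint by all its strictly weaker consequences creates a solution.

An \emph{expanded covering} of $I$ is an instance whose variables are mapped to variables of $I$ with the same domains, subject to the following condition. Each constraint either is mapped injectively to a consequence of a constraint of $I$, or has all its variables mapped to one variable and contains all constant tuples.

Finally, $\Con(\rho,x)$ is the set of pairs of values at $x$ of two tuples of $\rho$ that agree outside $x$. The constraint $\rho$ is \emph{rectangular} if, for every $x$, it is closed under replacing the value at $x$ by a $\Con(\rho,x)$-related value.

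\begin{theorem}[Zhuk]\label{thm:zhuk}\leavevmode
\begin{enumerate}
\item An expanded covering of a cycle-consistent irreducible instance is cycle-consistent and irreducible \textup{\cite[Lemma~6.1]{Zhuk20}}.
\item A crucial, cycle-consistent and irreducible instance has an expanded covering with a linked connected subinstance whose solution set is not subdirect \textup{\cite[Theorem~41]{Zhuk24}}.
\item In a cycle-consistent linked connected instance, every $\Con(\rho,x)$ is a perfect linear congruence \textup{\cite[Lemma~34(p)]{Zhuk24}}.
\end{enumerate}
\end{theorem}

Item~2 is the cited theorem for the trivial reduction $D^{(1)}=D$. Its other alternative asserts a subdirect solution set, which cannot occur here. Of the term \emph{connected} we need only that, by definition, it makes all constraints rectangular. Of a \emph{perfect linear congruence} $\sigma$ on $D_x$ we need only the following part of the definition: for some prime $p$ there is $\zeta\le D_x^2\times\Z_p$ whose zero section is $\sigma$ and whose projection to $D_x^2$ properly contains $\sigma$.

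\begin{corollary}\label{cor:zhuk}
Let $I$ be a cycle-consistent irreducible instance without solutions. There is a set $\mathcal K$ of consequences of constraints of $I$ whose solution set is not subdirect, such that the following holds for every $\rho\in\mathcal K$. The constraint $\rho$ is rectangular, and for each $x$ in its scope $\sigma=\Con(\rho,x)$ is a congruence. Moreover, $\sigma$ is the zero section of some $\zeta^+\le D_x^2\times\Z_p^e$ whose projection to $D_x^2$ is a congruence $\sigma^+\supsetneq\sigma$.
\end{corollary}

\begin{proof}
Delete dummy variables and replace constraints by their strictly weaker consequences, for as long as no solution appears. This ends in a crucial expanded covering of $I$. Theorem~\ref{thm:zhuk} now provides a cycle-consistent linked connected instance $\Upsilon$ whose solution set is not subdirect. Let $\mathcal K$ consist of the images of the injectively mapped constraints of $\Upsilon$. Every solution of $\mathcal K$ lifts to a solution of $\Upsilon$, so the solution set of $\mathcal K$ is not subdirect.

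Given $\sigma$ and $\zeta$, compose $2|A|$ copies of $\zeta$, alternately forwards and backwards, and keep all their $\Z_p$-coordinates. The result $\zeta^+$ has zero section $\sigma$. Its projection is the equivalence closure of the reflexive relation $\pr_{D_x^2}\zeta$, and this is a congruence properly containing $\sigma$.
\end{proof}

\subsection{Separating invariant relations}\label{sub:sep}

A set $X$ \emph{separates} $R$ from $S$ if $R\subseteq X$ and $S\cap X=\emptyset$. It separates them \emph{on} a set $Y$ if it separates $R\cap Y$ from $S\cap Y$.

\begin{proposition}\label{prop:sep}
In time $2^{n^{O(1)}}$ one can list a family $\mathcal X_n$ of subsets of $A^n$ such that any two disjoint subuniverses of $A^n$ are separated by a member of $\mathcal X_n$.
\end{proposition}

The case analysis of the proof follows Zhuk's algorithm. The induction on congruences is inspired by his treatment of infinite languages \cite{Zhuk18}.

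We describe subsets of $A^V$ by \emph{expressions}. These are built from truth constants and conditions $(x,y)\in E$, where $x,y\in V$ and $E\subseteq A^2$, by Boolean connectives and one further rule. Given $W\subseteq V$, a list $P\subseteq A^W\times\Z_p^2$, and expressions $Y_{u,v}$ over $W$ for $u,v\in\Z_p$, we may form the set
\begin{equation}\label{eq:rule}
\bigl\{t:\ b\in Y_{u,v}\text{ for all }(b,u,v)\in\Sg\bigl(P\cup\{(t|_W,0,0)\}\bigr)\bigr\}.
\end{equation}
The set described by an expression of length $s$ can be computed bottom-up in time $2^{O(n)}s^{O(1)}$. So it suffices to show that a separating expression of length $n^{O(1)}$ always exists.

A subuniverse of a box $\bD$ has \emph{level} at most $\ell$ if it is a union of classes of $\prod_x\tau_x$, where each $\tau_x$ is a congruence of $D_x$ with at most $\ell$ classes. An \emph{$\ell$-relation} is an intersection of such subuniverses, each with its own congruences. The restriction of an $\ell$-relation to a smaller box is an $\ell$-relation. If all $|D_x|\le d$, then every subuniverse of $\bD$ is a $d$-relation.

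Let $\mu(d,\ell)$ be the length needed to separate any two disjoint $\ell$-relations in a box with all $|D_x|\le d$. A $1$-relation is empty or full, so $\mu(d,1)=O(1)$. For the rest of this subsection let $2\le\ell\le d$. Call an expression \emph{short} if its length is at most
\[n^{O(1)}\cdot\bigl(\mu(d,\ell-1)+\mu(d-1,d-1)\bigr).\]
We show that short expressions separate disjoint $\ell$-relations. This recursion has depth at most $|A|^2$, so it gives $\mu(|A|,|A|)=n^{O(1)}$.

\begin{lemma}\label{lem:linear}
Let all $|D_x|\le d$, and let $U_1,U_2$ be products of algebras $\Z_p$, possibly for different primes. Suppose that $\tilde R\le\bD\times U_1$ and $\tilde S\le\bD\times U_2$ project to $(\ell-1)$-relations $R^+,S^+\le\bD$, and that their zero sections $R^0,S^0$ are disjoint. Then a short expression separates $R^0$ from $S^0$.
\end{lemma}

\begin{proof}
Put $T=R^+\cap S^+$. If $T$ is empty, we separate $R^+$ from $S^+$. Otherwise, for $c\notin\pr_xT$, the relations $R^+$ and $S^+$ are disjoint on the slice $x=c$, and can be separated there with length $\mu(d,\ell-1)$. There are $O(n)$ such slices. It remains to separate on $\prod_x\pr_xT$, so we may assume that $T$ is subdirect.

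Let $H$ be the set of $(z_1,z_2)$ such that $(b,z_1)\in\tilde R$ and $(b,z_2)\in\tilde S$ for some $b$. It is a nonempty subuniverse of $U_1\times U_2$, hence a coset of a subgroup, and it does not contain $0$. So there are a prime $p$ and group homomorphisms $\lambda_i\colon U_i\to\Z_p$ with $\lambda_1(z_1)+\lambda_2(z_2)=1$ on $H$. Define two subuniverses of $\bD\times\Z_p^2$:
\begin{align*}
\hat R&=\{(b,u,v):\ u=\lambda_1(z)\text{ for some }(b,z)\in\tilde R\},\\
\hat S&=\{(b,u,v):\ v-u=\lambda_2(z)\text{ for some }(b,z)\in\tilde S\}.
\end{align*}
Their intersection projects onto $T$, and all its points have $v=1$. Also, $(t,0,0)\in\hat R$ for $t\in R^0$, and $(t,0,0)\in\hat S$ for $t\in S^0$.

Take $P$, $B$ and $C_1,\dots,C_r$ from Lemma~\ref{lem:box}. Lift each point of $P$ to a point of $\hat R\cap\hat S$, and call the resulting list $\hat P$. Since $C_i$ misses $T$, an expression $X_i$ of length at most $\mu(d,\ell-1)$ separates $R^+$ from $S^+$ on $C_i$. For $u\in\Z_p$, the subuniverses
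\[\{b\in B:(b,u,0)\in\hat R\}\qquad\text{and}\qquad\{b\in B:(b,u,0)\in\hat S\}\]
are disjoint. As all $|B_x|\le d-1$, an expression $X'_u$ of length at most $\mu(d-1,d-1)$ separates them.

Let $Y_{u,v}$ be the conjunction of the conditions $b\in C_i\Rightarrow b\in X_i$ and, if $v=0$, of the condition $b\in B\Rightarrow b\in X'_u$. Let $X$ be the set~\eqref{eq:rule} formed from $\hat P$ and these $Y_{u,v}$. Its expression is short.

For a point $t$, put $\hat G=\Sg(\hat P\cup\{(t,0,0)\})$. If $t\in R^0$, then $\hat G\subseteq\hat R$. Every $(b,u,v)\in\hat R$ has $b\in Y_{u,v}$, so $t\in X$. If $t\in S^0$, then $\hat G\subseteq\hat S$. Apply Lemma~\ref{lem:box} to $\hat G$ with the coordinate $u$ omitted. It gives $(b,u,v)\in\hat G$ such that $b$ lies in some $C_i$, or $b\in B$ and $v=0$. In the first case $b\notin X_i$, and in the second $b\notin X'_u$. So $t\notin X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
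Let $R,S\le\bD$ be disjoint $\ell$-relations in a nonempty box with all $|D_x|\le d$. We find a variable $x$ and a proper, possibly empty, subuniverse $D'_x$ of $D_x$ such that a short expression separates $R$ from $S$ on each slice $x=c$ with $c\in D_x\setminus D'_x$. We then replace $D_x$ by $D'_x$ and repeat. After at most $nd$ slices the box is empty. A case distinction over these slices is the required short expression.

Write $R=\bigcap\mathcal A$ and $S=\bigcap\mathcal B$, where the members of $\mathcal A$ and $\mathcal B$ have level at most $\ell$. View $I=\mathcal A\cup\mathcal B$ as an instance. Let $R_2$ be the set of points all of whose projections to at most two variables agree with some point of $R$, and define $S_2$ likewise. Both are subuniverses, and both have expressions of length $n^{O(1)}$.

\medskip\noindent\emph{Case 1: $R_2\cap S_2$ is not subdirect.}
Choose $x$ with $D'_x=\pr_x(R_2\cap S_2)\ne D_x$. The set $R_2$ separates on every removed slice.

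\medskip
In the remaining cases $R_2\cap S_2$ is subdirect. Its points satisfy all binary projections of the constraints of $I$, so $I$ is cycle-consistent.

\medskip\noindent\emph{Case 2: $I$ is not irreducible.}
Let $I'$ be an instance of projections, on a variable set $W$, that is neither fragmented nor linked and whose solution set is not subdirect. Choose $x\in W$ such that the projection $D'_x$ of this solution set is proper. Fix $c\in D_x\setminus D'_x$. For $y\in W$, let $B_y$ be the set of values to which $c$ is connected by a path of $I'$ from $x$ to $y$.

Each $B_y$ is a subuniverse. Indeed, the values reached along one path form a subuniverse. Given two paths $\pi,\pi'$ from $x$ to $y$, cycle-consistency shows that $\pi\pi'^{-1}\pi'$ reaches every value that either of them reaches. So one path reaches all of $B_y$.

Each $B_y$ is proper. Since $I'$ is not fragmented and has subdirect constraints, every value of every variable is connected to some value of $y$. So $B_y=D_y$ would make $I'$ linked.

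Replace $B_x$ by $\{c\}$, and put $B=\prod_{y\in W}B_y$. Let $R'$ be the conjunction of the constraints of $I'$ that come from $\mathcal A$, and $S'$ the conjunction of the others. They are disjoint on $B$, so an expression $X'$ of length at most $\mu(d-1,d-1)$ separates them there. Every $t\in R_2\cap S_2$ with $t_x=c$ has $t|_W\in B$. Hence $R_2\wedge(\neg S_2\vee X')$ separates $R$ from $S$ on the slice $x=c$.

\medskip\noindent\emph{Case 3: $I$ is irreducible.}
Take $\mathcal K$ from Corollary~\ref{cor:zhuk}. Let $\rho\in\mathcal K$ be a consequence of $\rho_0\in I$, and let the congruences $\tau_y$ witness the level of $\rho_0$. Since $\rho_0$ is subdirect, $\tau_y\subseteq\Con(\rho,y)$ for every $y$ in the scope of $\rho$. So the corresponding congruence $\sigma^+_y$ has at most $\ell-1$ classes. With $y$ ranging over the scope of $\rho$, put
\[\tilde\rho=\bigl\{(b,(z_y)_y):\ b\in\bD,\text{ and some }a\in\rho\text{ has }(a_y,b_y,z_y)\in\zeta_y^+\text{ for all }y\bigr\}.\]
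The projection of $\tilde\rho$ to $\bD$ has level at most $\ell-1$. By rectangularity, its zero section is the set of points that satisfy $\rho$.

Let $\tilde R$ be the conjunction of the $\tilde\rho$ for which $\rho_0\in\mathcal A$, each with its own $z$-coordinates. Let $\tilde S$ be the conjunction of the others. Their projections to $\bD$ are $(\ell-1)$-relations. Their zero sections contain $R$ and $S$ respectively, and they intersect in the solution set of $\mathcal K$. Choose $x$ such that the projection $D'_x$ of this set is proper. For each $c\in D_x\setminus D'_x$, Lemma~\ref{lem:linear} applies on the slice $x=c$.
\end{proof}

We turn separators into a factorization by a halving protocol in the style of Yannakakis \cite{Yan91}.

\begin{lemma}\label{lem:rank}
There are $0$-$1$ vectors $\mathbf a(R)$ and $\mathbf b(S)$ of dimension $2^{n^{O(1)}}$, for $R,S\le A^n$, whose inner product is $1$ if $R\cap S\ne\emptyset$ and $0$ otherwise. The vector $\mathbf a(R)$ is computable from $R$ in time $2^{n^{O(1)}}$.
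\end{lemma}

\begin{proof}
Alice holds $R$, Bob holds $S$, and initially $T=A^n$. While $T\ne\emptyset$ they repeat the following round. Alice announces the first $X\in\mathcal X_n$ with $R\subseteq X$ and $|T\cap X|\le|T|/2$, and $T$ becomes $T\cap X$. If there is none, she passes. In that case Bob announces the first $X$ with $S\cap X=\emptyset$ and $|T\setminus X|\le|T|/2$, and $T$ becomes $T\setminus X$. If he must pass too, they stop.

We always have $R\cap S\subseteq T$. If $R$ and $S$ are disjoint, a separator lets one of the players move. So the protocol ends with two passes exactly when $R\cap S\ne\emptyset$. It takes $O(n)$ rounds.

Index the coordinates by the possible transcripts that end with two passes. Let $\mathbf a(R)$ indicate those in which all of Alice's actions follow her rule, and define $\mathbf b(S)$ likewise. Only the actual transcript is consistent with both players.
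\end{proof}

\subsection{Counting on tree decompositions}

Let $V$ be a set of variables, and let $Z$ be a set of \emph{switches}, each with a range of bounded size. A \emph{guarded constraint} over a structure $\mathbb B$ is a pair $(\gamma,C)$. Here $\gamma$ is a partial setting of the switches, and $C$ is either a constraint over $\mathbb B$ on variables of $V$ or the constant \emph{false}. For a set $I$ of guarded constraints and a setting $\eta$ of all switches, $I[\eta]$ is the conjunction of the $C$ whose guard agrees with $\eta$. The graph of a family of such sets joins any two members of $Z\cup V$ that occur in a common guarded constraint.

\begin{theorem}\label{thm:count}
Fix finitely many finite structures, each with a WNU polymorphism. Let $I_1,\dots,I_r$ be sets of guarded constraints, each over one of these structures, whose graph has treewidth $w$. Given $J\subseteq\{1,\dots,r\}$, the number of settings $\eta$ such that $I_j[\eta]$ is satisfiable exactly for $j\in J$ can be computed in time $2^{(w+r)^{O(1)}}N^{O(1)}$.
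\end{theorem}

\begin{proof}
By inclusion--exclusion it suffices to count the settings that make all of $I_1,\dots,I_r$ satisfiable. The count is $2^{O(N)}$, so by Chinese remaindering it suffices to compute it modulo each of the first $O(N)$ primes. Fix such a prime $q$. By Lemma~\ref{lem:core} we may interpret $I_j$ over a set $A_j$ with a special WNU that preserves its constraints.

Take a nice tree decomposition of width $O(w)$ with empty bags at the root and the leaves. Place each guarded constraint at its own additional node, whose bag contains its switches and variables. Let $V_\nu$ be the set of variables in the bag of a node $\nu$.

A \emph{state} at $\nu$ is a tuple $(\eta,R_1,\dots,R_r)$, where $\eta$ sets the switches in the bag and $R_j\le A_j^{V_\nu}$. Every setting of the switches in the subtree of $\nu$ determines a state: $R_j$ is the projection to $V_\nu$ of the solution set of the active constraints of $I_j$ placed in that subtree. A \emph{table} is a formal linear combination of states over $\Z_q$. The \emph{exact table} is the sum of the states of all these settings.

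Call two tables \emph{equivalent} if, for every $\eta$ and all $S_j\le A_j^{V_\nu}$, they give the same total coefficient to the states $(\eta,R_1,\dots,R_r)$ with $R_j\cap S_j\ne\emptyset$ for all $j$. The required count can be read off any table equivalent to the exact table at the root.

The exact table of a node is a linear function of that of its child, or a bilinear function at a join node. These functions respect equivalence:
\begin{itemize}
\item Introducing a switch copies each state for all its values. Forgetting a switch deletes its value from each state.
\item Introducing a variable replaces $R_j$ by $R_j\times A_j$. This meets $S_j$ if and only if $R_j$ meets the projection of $S_j$.
\item Forgetting a variable replaces $R_j$ by its projection. This meets $S_j$ if and only if $R_j$ meets $S_j\times A_j$.
\item An active constraint $C$ of $I_j$ replaces $R_j$ by $R_j\cap C$. This meets $S_j$ if and only if $R_j$ meets $C\cap S_j$.
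\item A join combines two states with the same $\eta$ by intersecting their relations. With one of the two states fixed, this is the previous case.
\end{itemize}
So at each node we may replace the computed table by an equivalent one.

Associate with a state the vector $\mathbf e_\eta\otimes\mathbf a(R_1)\otimes\dots\otimes\mathbf a(R_r)$, where $\mathbf e_\eta$ is a unit vector, and extend this linearly to tables. By Lemma~\ref{lem:rank}, tables with the same vector are equivalent. The dimension is $2^{(w+r)^{O(1)}}$, and Gaussian elimination rewrites any table using at most that many of its states. We do this at every node. Each relation is stored as a list of $2^{O(w)}$ tuples, and the time bound follows.
\end{proof}

\section{The complexity of $\ARG$ and $\REL$ for short claims}\label{sec:short}

We can now state the main classification.

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $\Lambda$ be constraint languages over a finite domain, and let $k=w+|\alpha|$.
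\begin{enumerate}
\item $\ARG(\Gamma,\Lambda)$ is solvable in time $2^{k^{O(1)}}N^{O(1)}$ if $(\Gamma,\Lambda)$ is tame or $\Gamma$ has a constant polymorphism.
\item $\REL(\Gamma,\Lambda)$ is solvable in time $2^{k^{O(1)}}N^{O(1)}$ if $(\Gamma,\Lambda)$ is tame.
\item In all other cases the problem is $\NP$-hard at logarithmic treewidth, even with $|\alpha|=1$.
\end{enumerate}
\end{theorem}

Both directions exploit the fact that a support has a model. The algorithm guesses this model, and the reduction builds it in. We therefore restate tameness in terms of structures whose elements record a value of the known model together with a second value.

Fix $R\in\Lambda$ and $a\in R$. Write $t\preceq t'$ if $t'=f(a,t)$ for a binary polymorphism $f$ of $\Gamma$. This is a preorder. Call $t\notin R$ \emph{terminal} if $t\preceq t'$ and $t'\notin R$ imply $t'\preceq t$. Every tuple outside $R$ lies below a terminal one.

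Let $\mathbb D_{a,t}$ be the structure on $D^2$ with the singletons $\{(a_i,t_i)\}$ and, for each $Q\in\Gamma$ and $b\in Q$, the relation
\[Q_b=\{((b_1,c_1),\dots,(b_l,c_l)):c\in Q\}.\]

\begin{lemma}\label{lem:pointed}
$(\Gamma,\Lambda)$ is tame if and only if $\mathbb D_{a,t}$ has a WNU polymorphism for all $R\in\Lambda$, $a\in R$ and terminal $t$.
\end{lemma}

\begin{proof}
Let $t$ be terminal, and let $F$ be as in Definition~\ref{def:tame}. Then $t\preceq t'$ for $t'=F(a,t,\dots,t)\notin R$. So $f(a,t')=t$ for some binary polymorphism $f$. Define an operation on $D^2$ by
\[((b,c_1),\dots,(b,c_m))\mapsto\bigl(b,\ f(b,F(b,c_1,\dots,c_m))\bigr),\]
and give it one fixed value on all arguments whose first coordinates are not all equal. This is a WNU polymorphism of $\mathbb D_{a,t}$.

Conversely, let $t\notin R$. Choose a terminal $t'=f(a,t)$ and a WNU polymorphism $\omega$ of $\mathbb D_{a,t'}$. Let $F(x,y_1,\dots,y_m)$ be the second coordinate of
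\[\omega\bigl((x,f(x,y_1)),\dots,(x,f(x,y_m))\bigr).\]
Then $F$ is a polymorphism of $\Gamma$, it is a WNU for each fixed $x$, and $F(a,t,\dots,t)=t'\notin R$.
\end{proof}

\begin{proposition}\label{prop:easy}
Items 1 and 2 of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
If $\Gamma$ has a constant polymorphism, then $\Delta$ is consistent, and $\ARG$ only asks whether $\Delta\models\alpha$. This takes time $2^{O(w)}N^{O(1)}$.

Let $(\Gamma,\Lambda)$ be tame. We use one switch for each formula of $\Delta$, to select $\Phi$, and one switch $s(x)\in D$ for each variable $x$. Guarded copies of \emph{false} give a set $I_0$ that is satisfiable exactly when $s$ is a model of $\Phi$ and of $\alpha$.

For each constraint $\beta=R(y_1,\dots,y_l)$ of $\alpha$, each $a\in R$ and each terminal $t$, we form a set $I_{\beta,a,t}$ over $\mathbb D_{a,t}$. It contains:
\begin{itemize}
\item $Q_b(\bar x)$, guarded by ``$\delta\in\Phi$ and $s(\bar x)=b$'', for every constraint $Q(\bar x)$ of a formula $\delta\in\Delta$ and every $b\in Q$ that is a possible value of $\bar x$;
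\item the unguarded constraints $y_i\in\{(a_i,t_i)\}$;
\item \emph{false}, guarded by $s(y_i)=c$, for all $i$ and all $c\ne a_i$.
\end{itemize}
Suppose that $s$ is a model of $\Phi$ and $\alpha$. Then $I_{\beta,a,t}$ is satisfiable if and only if $s(\bar y)=a$ and $\Phi$ has a model $h$ with $h(\bar y)=t$. Such a model violates $\beta$. Conversely, let a model $h$ of $\Phi$ violate $\beta$, and put $a=s(\bar y)$. For a suitable binary polymorphism $f$, the model $f(s,h)$ takes a terminal value on $\bar y$. So $\Phi\models\alpha$ if and only if all sets $I_{\beta,a,t}$ are unsatisfiable.

Thus a support exists exactly when some setting makes $I_0$ satisfiable and all $I_{\beta,a,t}$ unsatisfiable. For $\REL$ we add switches $s'(x)$. We let $I_0$ also require that $\psi\in\Phi$ and $s'\models\Phi\setminus\{\psi\}$. One more set expresses $s'\models\alpha$, and we require it to be unsatisfiable.

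There are $O(|\alpha|)$ sets. Adding $s(x)$ and $s'(x)$ to every bag that contains $x$ shows that their graph has treewidth $O(w)$. Theorem~\ref{thm:count} applies by Lemma~\ref{lem:pointed}.
\end{proof}

We turn to hardness. In a 3-CNF formula, every clause has three distinct variables.

\begin{lemma}\label{lem:gadget}
Suppose that $(\Gamma,\Lambda)$ is not tame. There are a fixed finite set $V_0$ of variables, a $\Gamma$-formula $\chi$ on $V_0$, and a $\Lambda$-constraint $\alpha_0$ on $V_0$, with the following property. For every 3-CNF formula $E$ one can construct a $\Gamma$-formula $[E]$ such that
\begin{enumerate}
\item $[E]$ consists of $\chi$ and, for each clause, a gadget of bounded size on the variables of the clause, on $V_0$ and on private variables;
\item $[E]$ is satisfiable;
\item $[E]\models\alpha_0$ if and only if $E$ is unsatisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
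By Lemma~\ref{lem:pointed} there are $R\in\Lambda$, $a\in R$ and a terminal $t$ such that $\mathbb D_{a,t}$ has no WNU polymorphism. Let $e$ be a retraction onto its core $\mathbb C$, and take $g\colon C'\to\{0,1\}$ from Lemma~\ref{lem:core}.

Let $V_0=\{z_v:v\in D^2\}$. Let $\chi$ be the conjunction of the constraints $Q(z_{(b_1,c_1)},\dots,z_{(b_l,c_l)})$ for all $Q\in\Gamma$ and $b,c\in Q$. Its models on $V_0$ are exactly the binary polymorphisms of $\Gamma$. Let $\alpha_0$ apply $R$ to the variables $z_{(a_i,t_i)}$.

For each clause, take a pp-definition in $\mathbb C$ with constants of its preimage under $g$. Remove equalities by identifying variables, and replace a variable that is set to a constant $v$ by $z_v$. The three variables of the clause are unaffected, since the preimage forces none of them to be constant or equal to another. What remains is a conjunction of constraints $Q_b(\bar x)$. The gadget is obtained by replacing each $Q_b$ by $Q$.

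A variable in position $i$ of some $Q_b$ has first coordinate $b_i$ in every solution of the pp-definition. Call $b_i$ its \emph{sort}. Since the definition has a solution, sorts are well defined within a gadget, and the sort of $z_v$ is the first coordinate of $v$. Each variable of the clause occurs in some constraint, because the preimage depends on it, and it can take every value in $C'$. So all elements of $C'$ have the same first coordinate, and sorts agree between gadgets. Let $s$ give every variable its sort, with $s(z_{(b,c)})=b$. Then $s$ is a model of $[E]$, which proves item~2.

Suppose that $E$ is satisfiable. Then all the pp-definitions have a common solution in $\mathbb C$. Extend it by $z_v\mapsto e(v)$ for all $v\in D^2$, and take second coordinates. This is a model of $[E]$. It violates $\alpha_0$, because $e$ fixes each $(a_i,t_i)$.

Conversely, let $h$ be a model of $[E]$ that violates $\alpha_0$. On $V_0$ it is a binary polymorphism $f$ with $f(a,t)\notin R$. Since $t$ is terminal, $f'(a,f(a,t))=t$ for some binary polymorphism $f'$. The model $h'=f'(s,h)$ then has $h'(z_{(a_i,t_i)})=t_i$. So $v\mapsto(s(z_v),h'(z_v))$ is an endomorphism of $\mathbb D_{a,t}$. Followed by $e$, it restricts to an automorphism $\iota$ of $\mathbb C$. The map
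\[x\mapsto\iota^{-1}\bigl(e(s(x),h'(x))\bigr)\]
satisfies all constraints $Q_b(\bar x)$ of the pp-definitions, and it sends $z_v$ to $v$ for every $v$ in $\mathbb C$. Composing it with $g$ gives a model of $E$.
\end{proof}

\begin{lemma}\label{lem:conflict}
If $\Gamma$ has no constant polymorphism, there are satisfiable $\Gamma$-formul{\ae} $\kappa_0,\kappa_1$ whose conjunction is unsatisfiable.
\end{lemma}

\begin{proof}
Let $l$ be the largest arity in $\Gamma$. On $l|D|$ variables, take all constraints whose variables are distinct. A solution would give $l$ variables the same value, and this constant would be a polymorphism. So the set is unsatisfiable. Each single constraint is satisfiable, so we can split a minimal unsatisfiable subset into two nonempty parts.
\end{proof}

\begin{proposition}\label{prop:hard}
Item 3 of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $\varphi$ be a CNF formula with variables $x_i$. By repeating clauses, we may assume that its clauses are $K_j$ for $j\in\{0,1\}^L$, where $L\le\log_2|\varphi|+1$. Take new Boolean variables $u_1,\dots,u_L$ and $v$. Let $M_j$ be the clause expressing $\neg v\vee(\bar u\ne j)$.

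For $b\in\{0,1\}$, let $E_{i,b}$ consist of the unit clause $x_i=b$ and of all $M_j$ such that $x_i=b$ satisfies $K_j$. Let $E_*$ consist of the unit clause $v$. Rewrite each clause in 3-CNF with private variables, splitting long clauses into chains and padding short ones. A union of some of these sets is unsatisfiable exactly in the following two cases:
\begin{enumerate}
\item[(a)] it includes $E_{i,0}$ and $E_{i,1}$ for some $i$;
\item[(b)] it includes $E_*$, and every $K_j$ is satisfied by one of the chosen values $x_i=b$.
\end{enumerate}

Put $\delta_{i,b}=[E_{i,b}]$ and $\psi=[E_*]$. Let $\Delta$ consist of these formul{\ae}, and let $\alpha=\alpha_0$. By Lemma~\ref{lem:gadget}, every $\Phi\subseteq\Delta$ is consistent, and it entails $\alpha$ exactly in cases (a) and (b). This includes $\Phi=\emptyset$, since $\alpha_0$ is not a tautology. So $\psi$ is relevant if and only if (b) can hold without (a), that is, if and only if $\varphi$ is satisfiable.

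For $\ARG$ we may use Lemma~\ref{lem:conflict}. For each $i$ take a copy of $\kappa_0,\kappa_1$ on new variables, and conjoin $\kappa_b$ to $\delta_{i,b}$. Now $\Phi$ is consistent exactly when (a) fails, and entailment is unchanged for such $\Phi$. So a support exists if and only if $\varphi$ is satisfiable.

To bound the treewidth, delete $u_1,\dots,u_L$, $v$, $V_0$ and the vertex $\alpha$. The rest splits into one part for $\psi$ and one part for each $i$. After boundedly many further deletions, each part consists of disjoint chains of bounded gadgets. So the treewidth is $L+O(1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Without the compression step, the algorithm of Proposition~\ref{prop:easy} works for all languages, in time $2^{2^{O(k)}}N^{O(1)}$. In the hard cases, the bound $L+O(1)$ excludes time $2^{2^{(1-\varepsilon)k}}N^{O(1)}$ for every $\varepsilon>0$, under the Satisfiability Hypothesis. So the dependence on $k$ is then $2^{2^{\Theta(k)}}$.
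\end{remark}

With an idempotent WNU no model has to be guessed, and Theorem~\ref{thm:count} gives more.

\begin{corollary}
Let $\Gamma$ have an idempotent WNU polymorphism.
\begin{enumerate}
\item For every $\Lambda$, the consistent subsets of $\Delta$ that entail $\alpha$ can be counted in time single-exponential in $w+|\alpha|$.
\item For a $\Gamma$-formula $\varphi(\bar x,\bar y)$, the assignments to $\bar x$ that satisfy $\exists\bar y\,\varphi$ can be counted in time single-exponential in the treewidth of $\varphi$. In particular, $\forall\bar x\exists\bar y\,\varphi$ can be decided in this time.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:count} to $\Gamma$ with all singletons. For item~1 the switches select $\Phi$. We require that $\Phi$ be satisfiable, and that $\Phi\wedge(\bar y=t)$ be unsatisfiable for every constraint $R(\bar y)$ of $\alpha$ and every $t\notin R$. For item~2 each $x_i$ gets a switch, whose value $c$ guards the constraint $x_i\in\{c\}$.
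\end{proof}

\section{The complexity of $\ARG$ and $\REL$ for long claims}\label{sec:long}

We now drop the bound on $|\alpha|$ and return to the Boolean problems of \cite{CES14}. For short claims, Remark~\ref{rem:tame} puts all Schaefer languages on the easy side. For long claims this fails. A \emph{near-unanimity} operation is a WNU with $\omega(x,\dots,x,y)=x$.

\begin{theorem}\label{thm:long}
Let $\Gamma$ be a Boolean constraint language.
\begin{enumerate}
\item $\ARG(\Gamma,\Gamma)$ is solvable in time $2^{w^{O(1)}}N^{O(1)}$ if $\Gamma$ is affine, or has a near-unanimity or a constant polymorphism.
\item $\REL(\Gamma,\Gamma)$ is solvable in time $2^{w^{O(1)}}N^{O(1)}$ if $\Gamma$ is affine or has a near-unanimity polymorphism.
\item In all other cases the problem is $\NP$-hard at logarithmic treewidth.
\end{enumerate}
\end{theorem}

The upper bound holds on every finite domain. An algebra has \emph{few subpowers} if its $n$th power has $2^{n^{O(1)}}$ subuniverses. By \cite{BIMMVW}, this is equivalent to having an edge term, and these subuniverses then have generating sets of size $n^{O(1)}$. Algebras with a near-unanimity or a Mal'tsev term are examples.

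\begin{proposition}\label{prop:few}
If $\Gamma$ has an edge polymorphism, then $\ARG(\Gamma,\Lambda)$ and $\REL(\Gamma,\Lambda)$ are solvable in time $2^{w^{O(1)}}N^{O(1)}$ for every $\Lambda$.
\end{proposition}

\begin{proof}
The relations on a bag that are preserved by the edge operation can be listed in time $2^{w^{O(1)}}$, through their generating sets. Take a nice tree decomposition, and place each constraint at a node whose bag contains its variables and its formula.

Given $\Phi$, label each node $\nu$ with the formul{\ae} of $\Phi$ in its bag and with two relations on the variables in its bag. The relation $R_\nu$ is the projection of the solution set of the constraints of $\Phi$ placed in the subtree of $\nu$. The relation $S_\nu$ is defined in the same way from the other constraints of $\Phi$.

The $R_\nu$ are determined bottom-up by local rules. The $S_\nu$ are then determined top-down by local rules that involve the parent and the sibling. So the correctness of a labelling is a local condition. The relation $R_\nu\cap S_\nu$ is the projection of the set of models of $\Phi$. Hence consistency can be checked at the root, and entailment of each constraint of $\alpha$ at its node.

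For $\REL$ we require $\psi\in\Phi$. We also record on each bag a model of $\Phi\setminus\{\psi\}$, and one bit telling whether this model violates a constraint of $\alpha$ in the subtree. There are $2^{w^{O(1)}}$ labels per node, so dynamic programming decides whether a valid labelling exists.
\end{proof}

\begin{proposition}\label{prop:horn}
Let every polymorphism of the Boolean language $\Gamma$ be a constant or a conjunction of variables. Then $\REL(\Gamma,\Gamma)$ is $\NP$-hard at logarithmic treewidth. So is $\ARG(\Gamma,\Gamma)$ if $\Gamma$ has no constant polymorphism.
\end{proposition}

\begin{proof}
The relation $x\wedge y\to z$ is preserved by all polymorphisms of $\Gamma$, so it is pp-definable \cite{Gei68}. It forces no equality between its variables, so the definition needs none. We may therefore use implications with one or more premises. Each stands for a chain of bounded gadgets with private variables.

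Since disjunction is not a polymorphism, some $R\in\Gamma$ is not closed upwards. Choose $a\in R$ and $t\notin R$ with $a\le t$. Take variables $\mathsf f$ and $\mathsf t$. Let $\beta(y)$ be the $R$-constraint whose $i$th variable is $\mathsf f$, $y$ or $\mathsf t$, according to whether $(a_i,t_i)$ is $(0,0)$, $(0,1)$ or $(1,1)$. Put
\[\theta(y)=(\mathsf f\to y)\wedge(y\to\mathsf t)\wedge\beta(\mathsf f).\]
This formula holds whenever $\mathsf f=0$ and $\mathsf t=1$. In its models, $\beta(y)$ fails exactly when $(\mathsf f,y,\mathsf t)=(0,1,1)$, since otherwise $y=\mathsf f$.

Let $\varphi$ and its clauses $K_j$, $j\in\{0,1\}^L$, be as in Proposition~\ref{prop:hard}, with $L\ge1$. Take variables $r_{l,b}$ for $l\le L$ and $b\in\{0,1\}$, and variables $q_{i,b}$, $y_j$ and $y_*$. Define
\begin{align*}
\delta_0&=\theta(y_*)\wedge\bigwedge_j\Bigl(\theta(y_j)\wedge\bigwedge_l(y_j\to r_{l,j_l})\Bigr)\wedge\bigwedge_i(q_{i,0}\wedge q_{i,1}\to\mathsf f),\\
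\delta_{i,b}&=(\mathsf t\to q_{i,b})\wedge\bigwedge_{j:\ x_i=b\text{ satisfies }K_j}(r_{1,j_1}\wedge\dots\wedge r_{L,j_L}\to\mathsf f),\\
\psi&=(y_*\to\mathsf f),\\
\alpha&=\beta(y_*)\wedge\bigwedge_j\beta(y_j).
\end{align*}
Let $\Delta$ consist of $\delta_0$, $\psi$ and all $\delta_{i,b}$. Say that $\Phi\subseteq\Delta$ has a \emph{conflict} if it contains $\delta_{i,0}$ and $\delta_{i,1}$ for some $i$. Its \emph{base assignment} sets $\mathsf t$ and the $q_{i,b}$ with $\delta_{i,b}\in\Phi$ to $1$, and the other named variables to $0$. We distinguish three cases.

If $\delta_0\notin\Phi$, the base assignment with one $y_j$ changed to $1$ satisfies $\Phi$ and violates $\alpha$.

If $\delta_0\in\Phi$ and $\Phi$ has a conflict, then $\Phi$ entails $\mathsf t\to\mathsf f$. So it entails $\alpha$, with or without $\psi$.

If $\delta_0\in\Phi$ and $\Phi$ has no conflict, the base assignment shows that $\Phi$ is consistent. It entails $\beta(y_*)$ exactly when $\psi\in\Phi$. It entails $\beta(y_j)$ exactly when some chosen value $x_i=b$ satisfies $K_j$. Indeed, in that case $y_j$ implies $\mathsf f$. Otherwise we may change $y_j$ and $r_{1,j_1},\dots,r_{L,j_L}$ to $1$ in the base assignment.

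Hence $\psi$ is relevant if and only if $\varphi$ is satisfiable. For $\ARG$ we make conflicts inconsistent by Lemma~\ref{lem:conflict}, as before. Deleting $\mathsf f$, $\mathsf t$, the $r_{l,b}$ and the vertices $\delta_0$ and $\alpha$ leaves a graph of bounded treewidth. So the treewidth is at most $2L+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The upper bounds follow from Proposition~\ref{prop:few} and from the first paragraph of the proof of Proposition~\ref{prop:easy}. Suppose that $\Gamma$ is not affine and has no near-unanimity polymorphism. Since $\Gamma$ is finite, Post's lattice \cite{Post41,BRSV05} leaves three possibilities. All polymorphisms are conjunctions or constants, or all are disjunctions or constants, or all depend on at most one argument. The first case is Proposition~\ref{prop:horn}, and the second is its dual. In the third case $\Gamma$ is not Schaefer, and Theorem~\ref{thm:main} applies by Remark~\ref{rem:tame}.
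\end{proof}

\section{Conclusion and future work}\label{sec:concl}

For short claims we have located, over every finite domain, the border between single-exponential and double-exponential dependence on treewidth for the existence and relevance problems. In particular, both problems are solvable in quasi-polynomial time for tame languages when the treewidth and the length of the claim are polylogarithmic. On the hard side, logarithmic treewidth already gives $\NP$-hardness. For long Boolean claims the border lies elsewhere: bijunctive and affine knowledge bases stay easy, and Horn knowledge bases do not.

Two questions remain open. First, the degree of the polynomial in our exponent grows with the domain. We do not know whether time $2^{O(w\log w)}N^{O(1)}$ suffices for all tame languages and claims of bounded length. Second, our classification for long claims is complete only on the Boolean domain. On larger domains Proposition~\ref{prop:few} and Theorem~\ref{thm:main} bound the border from both sides, and the tame languages without an edge polymorphism are still to be classified.

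\end{document}
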